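\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmsubs}{Theorem}[subsection]
\newtheorem{propsubs}[thmsubs]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{defisubs}[thmsubs]{Definition}

\newcommand\Cpx{{\mathbb C}}
\newcommand\Disk{{\mathbb D}}
\newcommand\Ac{{\mathcal A}}
\newcommand\Ec{{\mathcal E}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Kc{{\mathcal K}}
\newcommand\Lc{{\mathcal L}}
\newcommand\Mc{{\mathcal M}}
\newcommand\Oc{{\mathcal O}}
\newcommand\eps{{\epsilon}}
\newcommand\dbar{{\bar\partial}}
\newcommand\diag{\operatorname{diag}}
\newcommand\RealPart{\operatorname{Re}}

\begin{document}

\title[Sums of commuting decomposable operators]{Zero angles and sums of commuting decomposable operators}
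\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use angles between Haagerup--Schultz projections to answer a long-standing question of local spectral theory:
the sum and the product of two commuting decomposable operators need not be decomposable.
More precisely, every II$_1$-factor contains commuting generalized scalar operators $S$ and $T$, both direct sums of matrices,
such that for every polynomial $p$ involving both variables, the Haagerup--Schultz projections of $p(S,T)$ for two disjoint closed sets make angle zero.
The operators $p(S,T)$ have neither Bishop's property $(\beta)$, nor property $(\delta)$, nor Dunford's property (C),
so none of these is preserved by commuting sums or products.
Finally, we show that decomposability can be lost even when $S$ and $T$ have commuting normal extensions and $C^1$ functional calculi.
\end{abstract}


\maketitle

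\section{Introduction}

Two commuting diagonalizable matrices are diagonal in a common basis, so their sum and product are diagonalizable.
In 1954, Wermer~\cite{W54} proved the corresponding statement for Dunford's spectral operators~\cite{D54} on Hilbert space,
and Kakutani~\cite{K54} showed that it fails on Banach spaces.
Foia\c{s} later introduced the {\em generalized scalar} operators, which are those having a $C^\infty$ functional calculus,
and the {\em decomposable} operators~\cite{F63}, which include both the spectral and the generalized scalar ones.
(Definitions are given in Section~\ref{subsec:decomp}.)
The analogue of Wermer's theorem for the last class has remained open.

\begin{ques}\label{ques:main}
Are the sum and the product of two commuting decomposable operators decomposable?
\end{ques}

The same has been asked about Bishop's property $(\beta)$, the decomposition property $(\delta)$ and Dunford's property (C),
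each of which follows from decomposability.
See Chapter~6 of~\cite{LN00} and the papers~\cite{MN02} and~\cite{BM07}; the questions are still recorded as open in~\cite{M25}.
In this paper we answer all of them in the negative, on Hilbert space.

Our starting point is the work of Dykema and Krishnaswamy-Usha~\cite{DK21} on the following quantity.

\begin{defi}
The {\em angle} $\alpha(V_1,V_2)\in[0,\pi/2]$ between non-zero closed subspaces $V_1$ and $V_2$ of a Hilbert space is given by
\[
\cos\alpha(V_1,V_2)=\sup\{|\langle\xi,\eta\rangle|\mid\xi\in V_1,\,\eta\in V_2,\,\|\xi\|=\|\eta\|=1\}.
\]
The angle between two projections is the angle between their ranges.
\end{defi}

An element $X$ of a tracial von Neumann algebra has a Haagerup--Schultz projection $P(X,B)$ for each Borel set $B\subseteq\Cpx$.
It is proved in~\cite{DK21} that $X$ is spectral exactly when it is decomposable and the angles $\alpha(P(X,B),P(X,B^c))$ have a positive lower bound.
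Spectrality is then ruled out in examples by exhibiting nearly parallel vectors.
It is also proved there that decomposability alone forces a positive angle between the projections of disjoint {\em closed} sets.
We use this as the obstruction in Question~\ref{ques:main}.

We construct (Theorem~\ref{thm:main}) commuting generalized scalar operators $S$ and $T$, which are direct sums of matrices, with the following property.
If $p$ is holomorphic near the closed bidisk and depends on both variables, then $X=p(S,T)$ satisfies
\[
\alpha\big(P(X,\{\lambda\}),\,P(X,\{z\mid|z-\lambda|\ge r\})\big)=0
\]
for some $\lambda\in\Cpx$ and $r>0$, and $X$ has none of the properties $(\beta)$, $(\delta)$ and (C).
This applies to $S+T$ and to $ST$, and such a pair exists in every II$_1$-factor (Corollary~\ref{cor:factor}).
A variant of the construction (Theorem~\ref{thm:subnormal}) answers Question~\ref{ques:main} negatively for a pair that has
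commuting normal extensions and functional calculi of order one.
This order cannot be lowered to zero.

The closest earlier results concern the single-valued extension property, which is weaker than~(C).
Sun~\cite{S89} and Miller and Neumann~\cite{MN02} proved that the sum and product of commuting operators with property~(C) have the single-valued extension property.
By our theorem, their conclusion cannot be improved to~(C), even for generalized scalar operators.
Bourhim and Miller~\cite{BM07} showed that the single-valued extension property is not itself preserved by commuting sums and products.
In view of~\cite{MN02}, the two operators in such an example cannot both be decomposable.
Positive answers to Question~\ref{ques:main} are known under additional hypotheses, for instance for generalized scalar operators whose functional calculi commute with each other~\cite{CF68}; see also~\cite{A68} and~\cite{A72}.
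The related question of joint decomposability of commuting tuples is the subject of~\cite{E84}.

Our operators come from multiplication by the coordinates $z$ and $w$ on the solutions of an infinite system of Cauchy--Riemann equations, taken alternately in $z$ and in $w$.
Cutting off one unknown in the variable $z$ produces an error, which the next unknown absorbs by a term that is constant in $w$, and vice versa.
Thus solutions can be localized in either variable.
They cannot be localized in $z+w$, because the system has a unique continuation property.
We prove it with the weight $\RealPart(z\bar w)$, which is harmonic in each variable but has a strict maximum on the line $z+w=0$.

Several of the ingredients are classical.
Functional calculi of the form $\phi\mapsto\phi+(\dbar\phi)N$ with $N^2=0$ go back to the early theory of generalized scalar operators~\cite{CF68}.
Function spaces defined by $\dbar$ were used by Albrecht~\cite{A78} for counterexamples, and by Putinar~\cite{P84} and Albrecht and Eschmeier~\cite{AE97} to build decomposable extensions.
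Our system was suggested by iterating such extensions, alternately for the two operators.
The use of exponential weights for unique continuation is Carleman's method~\cite{C39}.

The paper is organized as follows.
Section~\ref{sec:prelims} collects definitions and known results.
Section~\ref{sec:angles} adapts the angle obstruction of~\cite{DK21} to property~(C) and records the positive result for spectral operators.
In Section~\ref{sec:system} we introduce the system of equations and prove unique continuation for it.
Section~\ref{sec:matrices} contains the main theorem, and Section~\ref{sec:subnormal} the subnormal example.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Notation}

We write $\Disk$ for the open unit disk, $dA$ for area measure, $\dbar=\partial/\partial\bar z$, and $\iota$ for the function $\iota(z)=z$.
For $\phi\in C^\infty(\Cpx)$, we let $\|\phi\|_{(m)}$ be the maximum over $\overline\Disk$ of the absolute values of the partial derivatives of $\phi$ of orders $0,\ldots,m$.

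Let $\Oc$ be the algebra of functions holomorphic in a neighborhood of $\overline\Disk^2$.
We say that $p\in\Oc$ {\em depends on both variables} if neither $\partial p/\partial z$ nor $\partial p/\partial w$ vanishes identically on $\Disk^2$.
In that case, both derivatives are non-zero on a dense open subset of $\Disk^2$.
If $S$ and $T$ are commuting operators of spectral radius at most $1$, then $p(S,T)$ is defined by the power series of $p$, which converges in norm.

For $a\in\Disk$, let $m_a$ be the measure on $\Disk$ given by
\[
dm_a(b)=\frac{dA(b)}{\pi|b-a|}.
\]
The integral of $|b-a|^{-1}$ over a set of area $\pi$ is largest for the disk centered at $a$, so $m_a(\Disk)\le2$.
The Cauchy--Pompeiu formula gives
\begin{equation}\label{eq:CP}
|h(a)|\le\int_\Disk|\dbar h|\,dm_a,\qquad h\in C^1_c(\Disk).
\end{equation}

\subsection{Haagerup--Schultz projections}

Let $\Mc\subseteq B(\Hc)$ be a von Neumann algebra with a faithful normal tracial state.
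Each element of $\Mc$ has a Brown measure~\cite{B86}, which for a matrix is the normalized counting measure of the eigenvalues.
The following is from the main theorem of~\cite{HS09}.

\begin{thmsubs}\label{thm:HS}
For $X\in\Mc$ and a Borel set $B\subseteq\Cpx$, there is a unique projection $q=P(X,B)\in\Mc$ with $Xq=qXq$
such that the Brown measures of $qXq$ and $(1-q)X(1-q)$, computed in the respective corners of $\Mc$ when these are non-zero, are concentrated in $B$ and in $B^c$.
\end{thmsubs}

We need these projections only in a simple case.
Direct sums of matrix algebras are always $\ell^\infty$ sums.

\begin{propsubs}\label{prop:HSsum}
Suppose $\Mc$ contains $\bigoplus_nM_{k(n)}(\Cpx)$ as a unital von Neumann subalgebra, and let $X=\bigoplus_nX_n$ be an element of this subalgebra with every $X_n$ diagonalizable.
Then $P(X,B)\Hc$ is the closed span of the eigenvectors of $X$ whose eigenvalues lie in $B$.
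\end{propsubs}
\begin{proof}
The projection onto this span is $q=\bigoplus_nq_n$, where $q_n$ is the corresponding projection for the matrix $X_n$.
The Brown measure of a direct sum of matrices is the average of those of the summands, weighted by the trace.
Hence $q$ has the properties in Theorem~\ref{thm:HS}.
\end{proof}

\subsection{Decomposability and related properties}
\label{subsec:decomp}

Let $X\in B(\Hc)$ and let $F\subseteq\Cpx$ be closed.
The {\em local spectral subspace} $\Hc_X(F)$ consists of the vectors $\xi$ for which the equation $(X-z)g(z)=\xi$ has a holomorphic solution near each point of $\Cpx\setminus F$.
It is invariant under every operator commuting with $X$, and it contains the eigenvectors of $X$ whose eigenvalues lie in $F$.

\begin{defisubs}
The operator $X$
\begin{enumerate}[(i)]
\item is {\em decomposable} if, for every open cover $\{U_1,U_2\}$ of $\Cpx$, we can write $\Hc=\Hc_1+\Hc_2$ with closed $X$-invariant subspaces $\Hc_i$ satisfying $\sigma(X|_{\Hc_i})\subseteq U_i$;
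\item has {\em property $(\delta)$} if, for every such cover, every vector is a sum $\xi_1+\xi_2$, where $(X-z)g_i(z)=\xi_i$ has a holomorphic solution on $\Cpx\setminus\overline{U_i}$;
\item has {\em property $(\beta)$} if a sequence of holomorphic $\Hc$-valued functions $g_n$ on an open set tends to $0$ locally uniformly whenever $(X-z)g_n(z)$ does;
\item has {\em property} (C) if $\Hc_X(F)$ is closed for every closed set $F$;
\item is {\em generalized scalar} if there is a continuous unital algebra homomorphism $\Phi:C^\infty(\Cpx)\to B(\Hc)$ with $\Phi(\iota)=X$.
\end{enumerate}
In the last case, $X$ has {\em order at most $m$} if $\Phi$ can be chosen continuous for the topology of $C^m(\Cpx)$.
\end{defisubs}

Our functional calculi will satisfy $\|\Phi(\phi)\|\le C\|\phi\|_{(m)}$.
This gives $\|X^n\|=O(n^m)$, so that $\sigma(X)\subseteq\overline\Disk$.

The following standard facts are in Chapters~1 and~2 of~\cite{LN00}.

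\begin{propsubs}\label{prop:LN}
Let $X\in B(\Hc)$.
\begin{enumerate}[(i)]
\item\label{it:gs} If $X$ is generalized scalar, then it is decomposable.
\item\label{it:bd} $X$ is decomposable if and only if it has both $(\beta)$ and $(\delta)$. Property $(\beta)$ implies property {\rm(C)}.
\item\label{it:dual} If $X$ has $(\delta)$, then $X^*$ has $(\beta)$.
\item\label{it:C} If $X$ has {\rm(C)}, then $\sigma(X|_{\Hc_X(F)})\subseteq F$ for every closed set $F$.
\item\label{it:cover} If $X$ is decomposable and the open sets $V_1,V_2$ cover $\sigma(X)$, then $\Hc=\Hc_X(\overline{V_1})+\Hc_X(\overline{V_2})$.
\item\label{it:poly} If $X$ is decomposable, then so is every polynomial in $X$, and so is the restriction of $X$ to the range of a bounded idempotent commuting with $X$.
\end{enumerate}
\end{propsubs}

\subsection{Spectral operators}

An operator $S\in B(\Hc)$ is {\em spectral} if it commutes with a bounded, strongly countably additive, idempotent-valued spectral measure $E$ on $\Cpx$
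such that $\sigma(S|_{E(B)\Hc})\subseteq\overline B$ for all Borel sets $B$.
By~\cite{D54}, every operator commuting with $S$ then commutes with $E$.
A bounded unital homomorphism from $C(K)$ to $B(\Hc)$ is given by integration against such a measure, so generalized scalar operators of order zero on Hilbert space are spectral.

\section{Angles, property (C) and spectrality}
\label{sec:angles}

Theorem~4.2 of~\cite{DK21} says that $\alpha(P(X,F_1),P(X,F_2))>0$ when $X\in\Mc$ is decomposable and $F_1,F_2$ are disjoint closed sets.
For spans of eigenvectors, the argument given there requires only property~(C).

\begin{lemma}\label{lem:angle}
Suppose $X\in B(\Hc)$ has property {\rm(C)}, and let $F_1,F_2\subseteq\Cpx$ be disjoint closed sets.
Let $V_i$ be the closed span of the eigenvectors of $X$ with eigenvalues in $F_i$.
If $V_1$ and $V_2$ are non-zero, then $\alpha(V_1,V_2)>0$.
\end{lemma}
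\begin{proof}
The subspace $\Hc_X(F_1\cup F_2)$ is closed, so it contains $V_1$ and $V_2$.
By Proposition~\ref{prop:LN}\eqref{it:C}, the restriction $Y$ of $X$ to it has spectrum in $F_1\cup F_2$.
Let $h$ equal $1$ near $F_1$ and $0$ near $F_2$, and form $e=h(Y)$ by the holomorphic functional calculus.
On an eigenvector with eigenvalue $\lambda$, this bounded operator acts as $h(\lambda)$.
Thus $e$ is the identity on $V_1$ and zero on $V_2$.
If $\xi\in V_1$ and $\eta\in V_2$ are unit vectors with $\langle\xi,\eta\rangle\ge0$, then
\[
1=\|e(\xi-\eta)\|^2\le2\|e\|^2\big(1-\langle\xi,\eta\rangle\big).
\]
Therefore $\cos\alpha(V_1,V_2)\le1-1/(2\|e\|^2)$.
\end{proof}

The next result is not needed for the counterexamples, but it shows how close they come to the positive case.
It is a form of the known results on commuting perturbations (compare~\cite{A68} and Section~3.4 of~\cite{LN00}), and we include the short argument.

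\begin{prop}\label{prop:spectral}
Let $S,T\in B(\Hc)$ commute, with $S$ spectral and $T$ decomposable.
Then $p(S,T)$ is decomposable for every polynomial $p$.
\end{prop}
\begin{proof}
Let $\{U_1,U_2\}$ be an open cover of $\Cpx$.
Choose bounded open sets $V_1,V_2$ covering $p(\sigma(S)\times\sigma(T))$, and $\delta>0$, so that the $\delta$-neighborhood of $\overline{V_i}$ lies in $U_i$.
Write $p(z,w)-p(\lambda,w)=(z-\lambda)q_\lambda(z,w)$ and choose $C>0$ with $\|q_\lambda(S,T)\|\le C$ for all $\lambda\in\sigma(S)$.
Partition $\sigma(S)$ into finitely many non-empty Borel sets $B_l$ of diameter less than $\delta/C$, and pick $\lambda_l\in B_l$.

If $E$ is the spectral measure of $S$, then $\Hc$ is the topological direct sum of the spaces $\Hc_l=E(B_l)\Hc$, which are invariant under $S$ and $T$.
By Proposition~\ref{prop:LN}, the operator $Y_l=p(\lambda_l,T)|_{\Hc_l}$ is decomposable and $\Hc_l=\Hc_{l,1}+\Hc_{l,2}$,
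where $\Hc_{l,i}$ is its local spectral subspace for $\overline{V_i}$.
These subspaces are closed and invariant under $S$ and $T$.
On $\Hc_l$, and hence on $\Hc_{l,i}$, the difference $p(S,T)-Y_l$ commutes with $Y_l$ and has spectral radius less than $\delta$.
So the spectrum of $p(S,T)$ on $\Hc_{l,i}$ lies in $U_i$.
The closed subspaces $\sum_l\Hc_{l,i}$, for $i=1,2$, give the required decomposition.
\end{proof}

By Corollary~4.9 of~\cite{DK21}, it follows that Question~\ref{ques:main} has a positive answer in a tracial von Neumann algebra
whenever the angles $\alpha(P(S,B),P(S,B^c))$ are bounded below for one of the two operators.

\section{A system of Cauchy--Riemann equations}
\label{sec:system}

Let $\Omega$ be the topological disjoint union of the polydisks $\Disk^k$, $k\ge2$.
We regard a point $x=(x_1,\ldots,x_k)$ of $\Omega$ as a word of length $k$.
Let $\rho_1(x)$ be its last letter of odd index and $\rho_2(x)$ its last letter of even index.
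Thus $\rho=(\rho_1,\rho_2):\Omega\to\Disk^2$ is the map
\[
\rho(x)=\begin{cases}(x_{k-1},x_k)&\text{if $k$ is even,}\\(x_k,x_{k-1})&\text{if $k$ is odd.}\end{cases}
\]
It is the identity on $\Disk^2\subseteq\Omega$.
We also put
\[
x^+=(x_1,\ldots,x_k,x_{k-1})\qquad\text{and, if $k\ge3$,}\qquad x^-=(x_1,\ldots,x_{k-1}).
\]
Then
\begin{equation}\label{eq:plus}
\rho(x^+)=\rho(x),\qquad(x^+)^-=x.
\end{equation}
For a function on $\Omega$, we let $D$ denote $\dbar$ in the last letter, so that $D=\partial/\partial\bar x_k$ on $\Disk^k$.
For the rest of the paper, $\eps=1/40$.

\begin{defi}\label{def:E}
Let $\Ec$ be the vector space of all bounded continuous functions $f:\Omega\to\Cpx$ that are $C^1$ in the last letter, when the other letters are fixed, and satisfy
\begin{equation}\label{eq:system}
Df(x)=\eps f(x^+),\qquad x\in\Omega.
\end{equation}
\end{defi}

For example, $\Ec$ contains the function $u$ that equals $1$ on $\Disk^2$ and $0$ on all longer words.

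For $j\in\{1,2\}$, a function $f$ on $\Omega$ and a word $x$ of length $k$, let
\[
(N_jf)(x)=\begin{cases}\eps^{-1}f(x^-)&\text{if $k\ge3$ and $k\not\equiv j\pmod2$,}\\0&\text{otherwise.}\end{cases}
\]
For $\phi\in C^\infty(\Cpx)$, let
\begin{equation}\label{eq:Phi}
\Phi_j(\phi)f=(\phi\circ\rho_j)\,f+\big((\dbar\phi)\circ\rho_j\big)\,N_jf.
\end{equation}

\begin{prop}\label{prop:calculus}
Each $\Phi_j$ is a unital homomorphism from $C^\infty(\Cpx)$ to the algebra of linear maps on functions on $\Omega$, and $\Phi_j(\iota)$ is multiplication by $\rho_j$.
Moreover, $\Phi_j(\phi)\Ec\subseteq\Ec$ for every $\phi$.
\end{prop}
\begin{proof}
By parity, $N_j^2=0$.
If $x$ has length $k\ge3$ with $k\not\equiv j$, then $\rho_j(x^-)=x_{k-1}=\rho_j(x)$.
Hence $N_j$ commutes with multiplication by every function of $\rho_j$.
The Leibniz rule now gives $\Phi_j(\phi)\Phi_j(\psi)=\Phi_j(\phi\psi)$.
The values of $\Phi_j(1)$ and $\Phi_j(\iota)$ follow from $\dbar1=\dbar\iota=0$.

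Let $f\in\Ec$ and $g=\Phi_j(\phi)f$.
Then $g$ is bounded, continuous and $C^1$ in the last letter.
We check~\eqref{eq:system} at a word $x$ of length $k$.

Suppose $k\equiv j$.
On $\Disk^k$ we have $g(x)=\phi(x_k)f(x)$, while~\eqref{eq:plus} gives
\[
g(x^+)=\phi(x_k)f(x^+)+\eps^{-1}(\dbar\phi)(x_k)f(x).
\]
Thus
\[
Dg(x)=\eps\phi(x_k)f(x^+)+(\dbar\phi)(x_k)f(x)=\eps g(x^+).
\]

Suppose $k\not\equiv j$.
On $\Disk^k$, the function $g$ is the sum of $\phi(x_{k-1})f(x)$ and a term that does not depend on $x_k$.
Since $(N_jf)(x^+)=0$, we get
\[
Dg(x)=\eps\phi(x_{k-1})f(x^+)=\eps g(x^+).\qedhere
\]
\end{proof}

The operators $\Phi_1(\iota)$ and $\Phi_2(\iota)$ commute, although $\Phi_1(\phi)$ and $\Phi_2(\psi)$ in general do not.

We turn to unique continuation, and begin by choosing the weight.

\begin{lemma}\label{lem:weight}
Let $p\in\Oc$, let $\zeta=(z_0,w_0)\in\Disk^2$ be a point at which both partial derivatives of $p$ are non-zero, and let $\lambda=p(\zeta)$.
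Then there are a number $r>0$, an open neighborhood $O\subseteq\Disk^2$ of $\zeta$, a non-negative function $\theta\in C_c^\infty(\Disk^2)$ and a function of the form
\[
v(z,w)=\RealPart\big(c(z-z_0)\overline{(w-w_0)}\big),\qquad c\in\Cpx,
\]
such that
\begin{enumerate}[(a)]
\item\label{it:near} on $O$ we have $\theta=1$, $v\ge-r/2$ and $|p-\lambda|\le r/4$,
\item\label{it:far} $v\le-r$ at every point where $\nabla\theta\ne0$ and $|p-\lambda|\le r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functions
\[
s_1=\frac{\partial p}{\partial z}(\zeta)\,(z-z_0),\qquad s_2=\frac{\partial p}{\partial w}(\zeta)\,(w-w_0)
\]
are affine coordinates centered at $\zeta$.
Let
\[
v=2\RealPart(s_1\overline{s_2})=|s_1+s_2|^2-|s_1|^2-|s_2|^2.
\]
On the level set $\{p=\lambda\}$, Taylor's formula bounds $|s_1+s_2|$ near $\zeta$ by a constant multiple of $|s_1|^2+|s_2|^2$.
So there is a closed ball $B\subseteq\Disk^2$ centered at $\zeta$ such that $v<0$ at every point of $B\setminus\{\zeta\}$ where $p=\lambda$.
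Choose a smooth $\theta\ge0$ supported in $B$ and equal to $1$ near $\zeta$.
The support of $\nabla\theta$ is a compact subset of $B\setminus\{\zeta\}$, and the continuous function $\max(|p-\lambda|,-v)$ is strictly positive on it.
Any $r>0$ smaller than the minimum of this function there satisfies~\eqref{it:far}.
Since $v(\zeta)=0$, condition~\eqref{it:near} holds on a small enough neighborhood $O$ of $\zeta$.
\end{proof}

Fix data as in Lemma~\ref{lem:weight}.
For a function $f$ on $\Omega$ and $t\ge0$, put
\begin{equation}\label{eq:GR}
G_t=|f|\cdot\big((\theta e^{tv})\circ\rho\big),\qquad R_t=|f|\cdot\big((|\nabla\theta|e^{tv})\circ\rho\big).
\end{equation}
The point of the next estimate is that its constants do not depend on $t$.

\begin{lemma}\label{lem:carleman}
Let $f\in\Ec$ and $t\ge0$.
For all $k\ge2$, $y\in\Disk^{k-1}$ and $a\in\Disk$, we have
\begin{equation}\label{eq:carleman}
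G_t(y,a)\le\int_\Disk\Big(\eps\,G_t\big((y,b)^+\big)+R_t(y,b)\Big)\,dm_a(b).
\end{equation}
Consequently, $\sup_\Omega G_t\le3\sup_\Omega R_t$.
\end{lemma}
\begin{proof}
If $k$ is odd, then $\rho(y,b)=(b,y_{k-1})$, and we let $Q(z,w)=c(z-z_0)\overline{(w-w_0)}$.
If $k$ is even, then $\rho(y,b)=(y_{k-1},b)$, and we let $Q$ be the complex conjugate of this function.
In both cases, $\RealPart Q=v$ and $b\mapsto Q(\rho(y,b))$ is holomorphic.
The function
\[
h(b)=f(y,b)\cdot(\theta e^{tQ})(\rho(y,b))
\]
belongs to $C^1_c(\Disk)$, and $|h(a)|=G_t(y,a)$.
The exponential factor contributes nothing when we apply $\dbar$.
So~\eqref{eq:system} and~\eqref{eq:plus} give
\[
|\dbar h(b)|\le\eps\,G_t\big((y,b)^+\big)+R_t(y,b),
\]
and~\eqref{eq:carleman} follows from~\eqref{eq:CP}.
Since $m_a(\Disk)\le2$, we obtain
\[
\sup G_t\le2\eps\sup G_t+2\sup R_t.
\]
The suprema are finite because $f$ is bounded, and the last assertion follows.
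\end{proof}

\begin{thm}\label{thm:UC}
Let $p$, $\zeta$, $\lambda$ and $r$ be as in Lemma~\ref{lem:weight}, and let
\begin{equation}\label{eq:far}
\Omega'=\{x\in\Omega\mid|p(\rho(x))-\lambda|>r\}.
\end{equation}
If $f\in\Ec$ vanishes on $\Omega'$, then $f(\zeta)=0$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:weight}\eqref{it:far}, we have $v\circ\rho\le-r$ wherever $R_t\ne0$.
Since $\theta(\zeta)=1$ and $v(\zeta)=0$, Lemma~\ref{lem:carleman} gives
\[
|f(\zeta)|=G_t(\zeta)\le3e^{-tr}\|\nabla\theta\|_\infty\|f\|_\infty.
\]
Now let $t\to\infty$.
\end{proof}

\section{Some non-decomposable sums and products}
\label{sec:matrices}

We first put a Hilbert space norm on a subspace of $\Ec$, in such a way that point evaluations are continuous.

\begin{lemma}\label{lem:K}
There are a Hilbert space $\Kc\subseteq\Ec$ and a constant $C$ such that
\begin{enumerate}[(i)]
\item $u\in\Kc$,
\item $\|f\|_\infty\le\|f\|_\Kc$ for all $f\in\Kc$,
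\item for $j=1,2$ and $\phi\in C^\infty(\Cpx)$, the map $\Phi_j(\phi)$ leaves $\Kc$ invariant and has norm at most $C\|\phi\|_{(4)}$ on it.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be the Sobolev space of functions on $\Disk$ whose derivatives of order at most $3$ are square integrable.
It embeds continuously in $C^1(\overline\Disk)$.
We scale its norm so that the evaluation functionals $\gamma_a(h)=h(a)$, for $a\in\Disk$, have norm at most $1$.
The embedding also shows that $a\mapsto\gamma_a$ is norm continuous.
By the Leibniz rule, multiplication by $\phi$ has norm at most $C_0\|\phi\|_{(3)}$ on $W$, for a constant $C_0$.

We identify the Hilbert space tensor power $W^{\otimes k}$ with a space of functions on $\Disk^k$, by
\[
g(x)=(\gamma_{x_1}\otimes\cdots\otimes\gamma_{x_k})(g).
\]
This identification is injective, because the $\gamma_a$ span a dense subspace of the dual of $W$.
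Each such function is continuous and satisfies $\|g\|_\infty\le\|g\|$.
For fixed $y\in\Disk^{k-1}$, the map $g\mapsto g(y,\cdot)$ is a contraction into $W$.
Hence $g$ is $C^1$ in the last letter, and $g\mapsto Dg(x)$ is a bounded functional for each $x$.

Thus the Hilbert space $\widetilde\Kc=\bigoplus_{k\ge2}W^{\otimes k}$ consists of bounded continuous functions on $\Omega$, with $\|f\|_\infty\le\|f\|$.
The subspace $\Kc=\widetilde\Kc\cap\Ec$ is the intersection of the kernels of the bounded functionals $f\mapsto Df(x)-\eps f(x^+)$, so it is closed.
It contains $u=1\otimes1$.

On each summand of $\widetilde\Kc$, multiplication by $\phi\circ\rho_j$ acts in a single tensor factor, so its norm on $\widetilde\Kc$ is at most $C_0\|\phi\|_{(3)}$.
The map $N_j$ sends $g\in W^{\otimes k}$ to $\eps^{-1}g\otimes1$ if $k\equiv j$ and to $0$ otherwise, so its norm is $\eps^{-1}\|1\|_W$.
By~\eqref{eq:Phi}, we have $\|\Phi_j(\phi)\|\le C\|\phi\|_{(4)}$ on $\widetilde\Kc$.
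By Proposition~\ref{prop:calculus}, $\Kc$ is invariant.
\end{proof}

We now pass to matrices.
Let $\Kc'$ be the Hilbert space of bounded linear functionals on $\Kc$, and define $\Psi_j(\phi)\in B(\Kc')$ by $\Psi_j(\phi)\ell=\ell\circ\Phi_j(\phi)$.
Since $C^\infty(\Cpx)$ is commutative, $\Psi_j$ is again a unital homomorphism, with the same norm bound.
For $x\in\Omega$, let $e_x\in\Kc'$ be evaluation at $x$.
By~\eqref{eq:Phi}, the vector $\Psi_j(\phi)e_x$ is a linear combination of $e_x$ and $e_{x^-}$, or a multiple of $e_x$ if $x$ has length $2$.
Furthermore,
\begin{equation}\label{eq:eigen}
\Psi_j(\iota)e_x=\rho_j(x)e_x.
\end{equation}

Choose non-empty finite sets $\Lambda_1\subseteq\Lambda_2\subseteq\cdots\subseteq\Disk$ whose union $\Lambda$ is dense in $\Disk$.
Let
\[
\Gamma_n=\bigcup_{k=2}^{n+1}\Lambda_n^k,\qquad\Hc_n=\operatorname{span}\{e_x\mid x\in\Gamma_n\}\subseteq\Kc'.
\]
The finite sets $\Gamma_n$ increase, and their union $\Gamma$ is dense in $\Omega$.
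Since $\Gamma_n$ is closed under $x\mapsto x^-$, the space $\Hc_n$ is invariant under all $\Psi_j(\phi)$.
We identify $\Hc_n$ with $\Cpx^{d(n)}$ by choosing an orthonormal basis, and let $\Psi_{j,n}(\phi)$ be the matrix of the restriction of $\Psi_j(\phi)$.
Define
\[
\Theta_j(\phi)=\bigoplus_{n=1}^\infty\begin{pmatrix}\Psi_{j,n}(\phi)&0\\0&\Psi_{j,n}(\phi)^{\mathsf t}\end{pmatrix}
\in\Ac:=\bigoplus_{n=1}^\infty M_{2d(n)}(\Cpx),
\]
where ${}^{\mathsf t}$ denotes the transpose.
The transposed blocks serve only to treat adjoints at the same time.
Finally, let
\[
S=\Theta_1(\iota),\qquad T=\Theta_2(\iota).
\]

In the next theorem, $\Mc\subseteq B(\Hc)$ is any tracial von Neumann algebra containing $\Ac$ as a unital von Neumann subalgebra.
For instance, $\Mc$ can be $\Ac$ itself, acting on $\bigoplus_n\Cpx^{2d(n)}$.

\begin{thm}\label{thm:main}
The operators $S$ and $T$ commute and are generalized scalar, hence decomposable, with spectra in $\overline\Disk$.
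Let $p\in\Oc$ depend on both variables, and let $X=p(S,T)$.
Then
\begin{enumerate}[(a)]
\item\label{it:main.a} there are $\lambda\in\Cpx$ and $r>0$ such that, for $F_1=\{\lambda\}$ and $F_2=\{z\in\Cpx\mid|z-\lambda|\ge r\}$, the projections $P(X,F_1)$ and $P(X,F_2)$ are non-zero and
\[
\alpha(P(X,F_1),P(X,F_2))=0,
\]
\item\label{it:main.b} neither $X$ nor $X^*$ has property {\rm(C)},
\item\label{it:main.c} $X$ has neither property $(\beta)$ nor property $(\delta)$, and is not decomposable.
\end{enumerate}
\end{thm}
\begin{proof}
Each $\Theta_j$ is a unital homomorphism with $\|\Theta_j(\phi)\|\le C\|\phi\|_{(4)}$.
So $S$ and $T$ are generalized scalar, with spectra in $\overline\Disk$.
By~\eqref{eq:eigen}, $\Hc_n$ is spanned by common eigenvectors of $S_n=\Psi_{1,n}(\iota)$ and $T_n=\Psi_{2,n}(\iota)$.
Thus these matrices commute, and so do $S$ and $T$.
We have $X=\bigoplus_n\diag(X_n,X_n^{\mathsf t})$, where $X_n=p(S_n,T_n)$ is diagonalizable and
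\begin{equation}\label{eq:Xn}
X_ne_x=p(\rho(x))e_x,\qquad x\in\Gamma_n.
\end{equation}

We prove~\eqref{it:main.a}.
Choose $\zeta\in\Lambda^2$ at which both partial derivatives of $p$ are non-zero, and let $\lambda$, $r$ and $\Omega'$ be as in Theorem~\ref{thm:UC}.
The vector $\xi=e_\zeta$ is non-zero, because $u(\zeta)=1$.
We claim that
\begin{equation}\label{eq:span}
\xi\in\overline{\operatorname{span}}\,\{e_x\mid x\in\Gamma\cap\Omega'\}.
\end{equation}
Suppose $f\in\Kc$ vanishes on $\Gamma\cap\Omega'$.
Since $f$ is continuous, $\Omega'$ is open and $\Gamma$ is dense, $f$ vanishes on $\Omega'$.
Theorem~\ref{thm:UC} gives $\xi(f)=f(\zeta)=0$.
As $\Kc$ is reflexive, \eqref{eq:span} follows from the Hahn--Banach theorem.

Let $\eta_n\in\Hc_n$ be the orthogonal projection of $\xi$ onto the span of the vectors $e_x$ with $x\in\Gamma_n\cap\Omega'$.
By~\eqref{eq:span}, $\eta_n\to\xi$.
For all large $n$, both $\xi$ and $\eta_n$ are non-zero vectors in $\Hc_n$, and
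\begin{equation}\label{eq:parallel}
\lim_{n\to\infty}\frac{|\langle\xi,\eta_n\rangle|}{\|\xi\|\,\|\eta_n\|}=1.
\end{equation}
By~\eqref{eq:Xn}, we have $X_n\xi=\lambda\xi$, while $\eta_n$ is a sum of eigenvectors of $X_n$ with eigenvalues in $F_2$.
Each $X_n$ is unitarily equivalent to the restriction of $X$ to a reducing subspace of $\Hc$.
Hence the closed spans $V_1$ and $V_2$ of the eigenvectors of $X$ with eigenvalues in $F_1$ and in $F_2$ are non-zero, and $\alpha(V_1,V_2)=0$ by~\eqref{eq:parallel}.
By Proposition~\ref{prop:HSsum}, $V_i=P(X,F_i)\Hc$.
This proves~\eqref{it:main.a}.

By Lemma~\ref{lem:angle}, $X$ does not have property~(C).
The operator $X^*$ has among its direct summands the matrices $(X_n^{\mathsf t})^*$, which are the entrywise complex conjugates of the $X_n$.
Conjugating the coordinates of $\xi$ and $\eta_n$ in $\Cpx^{d(n)}$ preserves~\eqref{eq:parallel}.
So the same argument applies to $X^*$ and the complex conjugates of the sets $F_1$ and $F_2$.
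This proves~\eqref{it:main.b}.

Assertion~\eqref{it:main.c} follows from~\eqref{it:main.b} and parts~\eqref{it:bd} and~\eqref{it:dual} of Proposition~\ref{prop:LN}.
\end{proof}

\begin{cor}\label{cor:factor}
Every II$_1$-factor contains commuting generalized scalar operators $S$ and $T$ such that neither $S+T$ nor $ST$ has any of the properties $(\beta)$, $(\delta)$ and {\rm(C)}.
In particular, neither decomposability nor any of these three properties is preserved by sums, or by products, of commuting Hilbert space operators.
\end{cor}
\begin{proof}
In a II$_1$-factor $\Mc$, choose mutually orthogonal projections $q_n$ of trace $2^{-n}$, $n\ge1$, and a unital copy of $M_{2d(n)}(\Cpx)$ in each $q_n\Mc q_n$.
These generate a unital copy of $\Ac$.
Apply Theorem~\ref{thm:main} with $p=z+w$ and with $p=zw$.
\end{proof}

In Example~4.3 of~\cite{DK21}, a direct sum of matrices is seen to be non-decomposable because its spectrum is larger than the support of its Brown measure.
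That test does not detect the operators $X=p(S,T)$.
Indeed, $\sigma(X)\subseteq p(\overline\Disk^2)$, and by~\eqref{eq:Xn} every point of the dense subset $p(\Lambda^2)$ is an atom of the Brown measure of $X$.

\section{A subnormal example}
\label{sec:subnormal}

We now complete $\Ec$ in an $L^2$-norm.
For $c\in\Disk$, let $\nu_c=\delta_c+m_c$, where $\delta_c$ is the unit point mass at $c$.
Thus $\nu_c(\Disk)\le3$.
Define measures $\omega_k$ on $\Disk^k$ by letting $\omega_1$ be area measure and
\[
d\omega_k(x_1,\ldots,x_k)=\tfrac14\,d\nu_{x_{k-2}}(x_k)\,d\omega_{k-1}(x_1,\ldots,x_{k-1}),\qquad k\ge2,
\]
with the convention $x_0=0$.
Then $\omega=\sum_{k\ge2}\omega_k$ is a finite measure on $\Omega$, and it gives positive mass to every non-empty open subset of $\Disk^2$.
For every Borel function $h\ge0$ on $\Omega$, we have
\begin{equation}\label{eq:shift}
\int_{\Omega\setminus\Disk^2}h(x^-)\,d\omega(x)\le\int_\Omega h\,d\omega,\qquad
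\int_\Omega h(x^+)\,d\omega(x)\le4\int_\Omega h\,d\omega.
\end{equation}
The first inequality holds because $\nu_c(\Disk)\le3$, and the second because $\nu_c\ge\delta_c$.

Let $\Lc$ be the closure of $\Ec$ in $L^2(\Omega,\omega)$.
Unique continuation persists in this larger space.

\begin{lemma}\label{lem:UC2}
Take data as in Lemma~\ref{lem:weight}, and let $\Omega'$ be given by~\eqref{eq:far}.
If $f\in\Lc$ vanishes almost everywhere on $\Omega'$, then it vanishes almost everywhere on $\rho^{-1}(O)$.
\end{lemma}
\begin{proof}
For distinct $a,b,c\in\Disk$, the triangle inequality gives
\[
\frac1{|b-a|\,|a-c|}\le\frac1{|b-c|}\left(\frac1{|b-a|}+\frac1{|a-c|}\right).
\]
Integrating in $a$, we get the inequality of measures $\int m_a\,dm_c(a)\le4m_c$.
Therefore
\begin{equation}\label{eq:kernel}
\int_\Disk m_a\,d\nu_c(a)\le5m_c\le5\nu_c.
\end{equation}

Suppose first that $f$ is an arbitrary element of $\Ec$, and let $G_t$ and $R_t$ be as in~\eqref{eq:GR}.
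We integrate~\eqref{eq:carleman} against $\omega_k$, use~\eqref{eq:kernel} with $c=y_{k-2}$, and sum over $k$.
Together with~\eqref{eq:shift}, this gives
\[
\int G_t\,d\omega\le5\int\big(\eps\,G_t(x^+)+R_t(x)\big)\,d\omega(x)\le20\eps\int G_t\,d\omega+5\int R_t\,d\omega.
\]
The integrals are finite and $20\eps=\frac12$, so
\begin{equation}\label{eq:L1}
\int G_t\,d\omega\le10\int R_t\,d\omega.
\end{equation}
For fixed $t$, both sides of~\eqref{eq:L1} depend continuously on $f\in L^2(\Omega,\omega)$.
Thus~\eqref{eq:L1} holds for all $f\in\Lc$.

If $f\in\Lc$ vanishes almost everywhere on $\Omega'$, then~\eqref{eq:L1} and Lemma~\ref{lem:weight} yield
\[
e^{-tr/2}\int_{\rho^{-1}(O)}|f|\,d\omega\le10e^{-tr}\|\nabla\theta\|_\infty\int_\Omega|f|\,d\omega.
\]
Letting $t\to\infty$ finishes the proof.
\end{proof}

\begin{thm}\label{thm:subnormal}
The subspace $\Lc$ is invariant under the commuting normal operators of multiplication by $\rho_1$ and $\rho_2$ on $L^2(\Omega,\omega)$.
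Their restrictions $Z_1$ and $Z_2$ to $\Lc$ are generalized scalar operators of order at most one.
If $p\in\Oc$ depends on both variables, then $p(Z_1,Z_2)$ is not decomposable.
\end{thm}
\begin{proof}
By~\eqref{eq:shift}, $N_j$ defines an operator of norm at most $\eps^{-1}$ on $L^2(\Omega,\omega)$.
On this space, therefore,
\[
\|\Phi_j(\phi)\|\le\sup_\Disk|\phi|+\eps^{-1}\sup_\Disk|\dbar\phi|.
\]
By Proposition~\ref{prop:calculus}, $\Lc$ is invariant under every $\Phi_j(\phi)$, and $Z_j=\Phi_j(\iota)|_\Lc$.
This proves the first two assertions.

Let $p$ depend on both variables, and choose data as in Lemma~\ref{lem:weight}.
The operator $X=p(Z_1,Z_2)$ is multiplication by $q=p\circ\rho$.
Suppose it is decomposable, and consider the open cover
\[
U_1=\{z\mid|z-\lambda|<r\},\qquad U_2=\{z\mid|z-\lambda|>r/2\}.
\]
Then $u=f_1+f_2$, where $f_i$ lies in a closed $X$-invariant subspace $\Lc_i\subseteq\Lc$ with $\sigma(X|_{\Lc_i})\subseteq U_i$.

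The spectral radius of $X-\lambda$ on $\Lc_1$ is less than $r$, so the functions $r^{-n}(q-\lambda)^nf_1$ are bounded in $L^2$.
Hence $f_1$ vanishes almost everywhere on $\Omega'$.
By Lemma~\ref{lem:UC2}, it vanishes almost everywhere on $\rho^{-1}(O)$.

On $\Lc_2$, the operator $X-\lambda$ has an inverse of spectral radius less than $2/r$.
So there are a constant $C$ and functions $g_n\in\Lc_2$ with $f_2=(q-\lambda)^ng_n$ and $\|g_n\|\le C(2/r)^n$ for all $n$.
Since $|q-\lambda|\le r/4$ on $\rho^{-1}(O)$, the $L^2$-norm of $f_2$ on this set is at most $C2^{-n}$, and hence is zero.

Thus $u$ vanishes almost everywhere on $\rho^{-1}(O)$.
But this set contains the open subset $O$ of $\Disk^2\subseteq\Omega$, which has positive measure and on which $u=1$.
This is a contradiction.
\end{proof}

By Proposition~\ref{prop:spectral}, neither operator in a counterexample to Question~\ref{ques:main} on Hilbert space can be generalized scalar of order zero.
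The order in Theorem~\ref{thm:subnormal} is therefore the least possible integer.

\end{document}
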